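\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathcal R}
\newcommand{\NN}{\mathbb N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\title{A short proof that amenable actions on McDuff\\ von Neumann algebras are equivariantly McDuff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szab\'o and Wouters proved that every amenable action of a countable group on a McDuff von Neumann algebra with separable predual absorbs the trivial action on the hyperfinite II$_1$ factor. We give a direct proof that uses no Rokhlin theorem, no direct integrals, no orbit equivalence theory and no modular theory. We write down almost invariant projections in the central sequence algebra by a formula, and a second-moment computation shows that they do not commute. The same proof shows that absorption passes from a co-amenable subgroup to the whole group.
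\end{abstract}

\section{Introduction}

Throughout, $\alpha$ is an action of a countable discrete group $G$ on a von Neumann algebra $M$ with separable predual, and $(\R,\tr)$ is the hyperfinite II$_1$ factor. The action is \emph{amenable} \cite{AD79} if there is a conditional expectation $P\colon\ell^\infty(G,M)\to M$ onto the constant functions, not necessarily normal, that is equivariant for the action $(sf)(g)=\alpha_s(f(s^{-1}g))$.

\begin{theorem}[Szab\'o--Wouters {\cite[Theorem A]{SW}}]\label{main}
If $M\cong M\vt\R$ and $\alpha$ is amenable, then $\alpha$ is cocycle conjugate to $\beta=\alpha\otimes\id_\R$. That is, there are an isomorphism $\Phi\colon M\to M\vt\R$ and unitaries $v_g\in M\vt\R$ such that
\[
v_{gh}=v_g\beta_g(v_h),\qquad \Phi\circ\alpha_g=\Ad(v_g)\circ\beta_g\circ\Phi\qquad(g,h\in G).
\]
\end{theorem}

\paragraph{Previous work.}
For amenable groups acting on factors, the theorem goes back to Ocneanu \cite[Theorem 1.2 and the following remark]{Oc}. The proof of the general case in \cite{SW} disintegrates the action over the centre and treats the isotropy groups with the noncommutative Rokhlin theorem \cite{Oc,Mas}. It glues the fibres using the Connes--Feldman--Weiss theorem \cite{CFW} and a cohomology lemma of Popa--Shlyakhtenko--Vaes \cite{PSV}. To reach type III, it proves an absorption theorem for locally compact groups, applies it to an action of $G\times\mathbb R$ on the continuous core, and returns by Takesaki duality. I know of no other proof of the full theorem. Recent papers such as \cite{Ga,HM} quote it from \cite{SW}.

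\paragraph{What is new.}
We prove Theorem~\ref{main} in full with none of these tools, and with no case distinction by type, centre or outerness. There are two steps.
\begin{enumerate}
\item The fixed-point algebra $(M_\omega)^G$ is of type II$_1$ (Proposition~\ref{fixed}). The main new idea is the explicit formula \eqref{def-p} for almost invariant projections. It replaces both the Rokhlin theorem and the measurable gluing.
\item If $(M_\omega)^G$ is of type II$_1$, then $\alpha$ absorbs $\id_\R$ (Proposition~\ref{split}). We run the usual intertwining argument in the predual, where it needs no trace.
\end{enumerate}
Beyond textbook operator algebra, we quote only the basic properties of $M_\omega$ stated in Section~\ref{prelim}. Corollary~\ref{coam} records an extension to co-amenable subgroups. We do not reprove the further results of \cite{SW} on general strongly self-absorbing actions.

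\paragraph{Borrowed ideas.}
Lemmas~\ref{reindex} and~\ref{weights} are known, and are proved here for completeness. Passing from noncommutativity to type II$_1$ by reindexing is McDuff's idea \cite{McD}. Formula \eqref{def-p} uses Namioka's level-set trick \cite{Na}, and noncommutativity is detected by a form of Bell's inequality \cite{Be}. Building large central sequences from small ones is in the spirit of Marrakchi \cite{Mar}. Independent copies of a $G$-orbit are also combined with amenability in \cite{OAI,Ga}. There a Gaussian limit gives invariant commutative subalgebras, and \cite{Ga} then invokes Theorem~\ref{main} to get matrix algebras. Our scaling is that of a Poisson limit, which retains noncommutativity. The intertwining scheme is that of \cite[Proposition 2.3.5]{Ro} and \cite{Sz,SW}, and the use of predual estimates to split off $\R$ goes back to Connes \cite{Co75}.

\section{Preliminaries}\label{prelim}

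Fix a free ultrafilter $\omega$ on $\NN=\{1,2,\dots\}$ and a faithful normal state $\varphi$ on $M$. The norm $\|x\|^\sharp=\varphi(x^*x+xx^*)^{1/2}$ gives the $*$-strong topology on bounded sets. Preduals are bimodules via $(a\psi b)(y)=\psi(bya)$. We identify the centre $Z$ of $M$ with $L^\infty(X,\varphi)$.

Let $\mathcal C$ be the C$^*$-algebra of bounded sequences $(x_n)$ in $M$ with $\lim_{n\to\omega}\|[x_n,\psi]\|=0$ for all $\psi\in M_*$. Let $\mathcal I\subset\mathcal C$ be the ideal of bounded sequences tending $*$-strongly to $0$ along $\omega$. Put $N=M_\omega=\mathcal C/\mathcal I$. We use two standard facts \cite[Section 2]{Co74}, see also \cite{AH}:
\begin{itemize}
\item if $(x_n)\in\mathcal C$ and $y\in M$, then $[x_n,y]\to0$ $*$-strongly along $\omega$;
\item $N$ is a von Neumann algebra with faithful normal tracial state $\tau(x)=\lim_{n\to\omega}\varphi(x_n)$.
\end{itemize}
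Constant sequences embed $Z$ in the centre of $N$. By the first fact, the weak$^*$ limit $E(x)=\lim_{n\to\omega}x_n$ lies in $Z$. The map $E\colon N\to Z$ is $Z$-linear and $\tau=\varphi\circ E$. So $E$ is the $\tau$-preserving conditional expectation onto $Z$, and it is faithful and tracial. In particular $E(p\vee q)\le E(p)+E(q)$ for projections, since $p\vee q-p\sim q-p\wedge q$.

The group $G$ acts termwise on $\mathcal C$ and on $N$, and we write this action as $x\mapsto gx$. The map $E$ is equivariant, although $\tau$ need not be invariant. The next lemma combines two reindexing tricks from \cite[Chapter 5]{Oc}.

\begin{lemma}\label{reindex}
Let $A\subset\ell^\infty(\NN,N)$ be a separable unital $G$-invariant C$^*$-subalgebra, and let $B\subset N$ be a norm-separable set containing $1$. There is an equivariant unital $*$-homomorphism $\theta\colon A\to N$ whose range commutes with $B$ and which satisfies
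\[
E(\theta(a)b)=\Big(\lim_{m\to\omega}E(a_m)\Big)E(b)\qquad(a=(a_m)\in A,\ b\in B),
\]
where the limit is weak$^*$.
\end{lemma}

\begin{proof}
We may assume that $B$ is countable. Fix a representing sequence $(b_n)$ for each $b\in B$. Choose a separable unital invariant C$^*$-algebra $D\subset\ell^\infty(\NN,\mathcal C)$ mapping onto $A$. An element $d\in D$ is a bounded double sequence $(d_{m,k})$ in $M$. Put $\bar d=\lim_{m\to\omega}\lim_{k\to\omega}d_{m,k}\in Z$. For fixed $d\in D$, $\psi\in M_*$ and $y\in M$, the quantities
\[
\|[d_{m,k},\psi]\|,\qquad \|[d_{m,k},y]\|^\sharp,\qquad |\psi((d_{m,k}-\bar d)y)|
\]
have iterated limit $0$. So for each $n$ we can choose a pair $(m(n),k(n))$ making them less than $1/n$ in finitely many cases: $d$ and $\psi$ among the first $n$ terms of fixed dense sequences, and $y=b_n$ with $b$ among the first $n$ elements of $B$.

Then $d\mapsto(d_{m(n),k(n)})_n$ defines an equivariant unital $*$-homomorphism $\theta\colon D\to N$. Its range commutes with $B$, and $E(\theta(d)b)=\bar dE(b)$. Taking $b=1$ and using that $E$ is faithful, we see that $\theta$ factors through $A$.
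\end{proof}

Let $A\subset N$ be a separable unital invariant C$^*$-subalgebra, viewed as constant sequences. Apply the lemma repeatedly, with $B$ the C$^*$-algebra generated by the previous ranges. For any countable set $J$ this gives \emph{independent copies} of $A$: equivariant unital $*$-homomorphisms $a\mapsto a^{(j)}$ from $A$ to $N$, for $j\in J$, with commuting ranges and
\begin{equation}\label{indep}
E\big(a_1^{(j_1)}\cdots a_l^{(j_l)}\big)=E(a_1)\cdots E(a_l)\qquad\text{for distinct }j_1,\dots,j_l.
\end{equation}

Let $\mathcal W$ be the convex set of finitely supported functions $\mu\colon G\to Z_+$ with $\sum_g\mu(g)=1$. It is a $G$-invariant subset of $\ell^\infty(G,Z)$. Write $\|f\|_1=\sum_g\varphi(|f(g)|)$. Amenability enters only through the following result of Anantharaman-Delaroche \cite{AD87}, proved by Day's convexity argument.

\begin{lemma}\label{weights}
If $\alpha$ is amenable and $S\subset G$ is finite, then $\inf_{\mu\in\mathcal W}\sum_{s\in S}\|s\mu-\mu\|_1=0$.
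\end{lemma}

\begin{proof}
Being an $M$-bimodule map, $P$ sends $\ell^\infty(G,Z)$ into $Z$. Put $\langle\mu,f\rangle=\sum_g\mu(g)f(g)$, so that $\langle s\mu,f\rangle=\alpha_s\langle\mu,s^{-1}f\rangle$. If the infimum is positive, the Hahn--Banach theorem gives self-adjoint $f_s\in\ell^\infty(G,Z)$ with
\[
\sum_{s\in S}\varphi(\langle s\mu-\mu,f_s\rangle)\ge1\qquad(\mu\in\mathcal W).
\]
On $Z$, put $\psi=\varphi+\sum_{s\in S}\varphi\circ\alpha_s$, and write $\varphi=\psi(a\,\cdot)$ and $\varphi\circ\alpha_s=\psi(a_s\,\cdot)$ with $a,a_s\in Z_+$. Let $f=\sum_{s\in S}\big(a_s\,(s^{-1}f_s)-af_s\big)$. Then $\psi(\langle\mu,f\rangle)\ge1$ for all $\mu\in\mathcal W$, while $\psi(P(f))=0$ because $P$ is $Z$-linear and equivariant.

The pointwise minimum of finitely many $f(g)$ equals $\langle\mu,f\rangle$ for a projection-valued $\mu\in\mathcal W$. By monotone convergence, $\psi(\inf_gf(g))\ge1$. But $P(f)\ge\inf_gf(g)$, a contradiction.
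\end{proof}

\section{Invariant projections that do not commute}

\begin{prop}\label{fixed}
If $M\cong M\vt\R$ and $\alpha$ is amenable, then $N^G$ is of type II$_1$.
\end{prop}

The idea is as follows. The translates of a copy of $M_2$ in $N$ may be in any relative position. We multiply the copy by a very small projection, which serves as a tag, so that any two translates become either equal or nearly orthogonal. We then take the supremum of many such small pieces, distributed according to an almost invariant $\mu\in\mathcal W$. If the total mass is a small constant, the pieces rarely overlap, and the result retains the geometry of $M_2$. To detect this we use the fact that
\begin{equation}\label{bell}
(p_1-p_0)(p_2-p_0)\ge0\qquad\text{for commuting projections }p_0,p_1,p_2.
\end{equation}
Indeed, both factors are $\le0$ under $p_0$, and both are $\ge0$ under $1-p_0$.

\begin{proof}
Fix a nonzero projection $r\in N^G$. As $N^G$ is finite, it suffices to show that $rN^Gr$ is not abelian. Define a tracial state and a seminorm on $N$ by
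\[
\sigma(x)=\varphi(E(x)E(r))/\tau(r),\qquad \|x\|_\sigma=\sigma(x^*x)^{1/2}.
\]

\medskip\noindent\emph{Step 1: tags.}
The successive tensor factors of $\R=\bigotimes_\NN M_2$ give a unital copy of $M_2$ in $(M\vt\R)_\omega\cong N$. Since $E$ is tracial, it restricts to the normalized trace on this copy. Let $e_0,e_1,e_2\in M_2$ be the projections onto the lines spanned by $(1,0)$, $(\sqrt3,1)$ and $(\sqrt3,-1)$. The numbers $\gamma_{ij}=2E(e_ie_j)$ are
\[
\gamma_{ii}=1,\qquad\gamma_{01}=\gamma_{02}=\tfrac34,\qquad\gamma_{12}=\tfrac14 .
\]
For $g,h\in G$ put
\[
c(g,h)=2E(ge_1\cdot he_1)\cdot 2E(ge_2\cdot he_2),\qquad z(g,h)=\mathbf 1_{\{c(g,h)=1\}}\in Z.
\]
We have $0\le 2E(ge_i\cdot he_i)=1-E((ge_i-he_i)^2)\le1$, and $e_1,e_2$ generate $M_2$. Hence $0\le c(g,h)\le1$, and $z(g,h)$ is the largest projection $z\in Z$ such that $z\cdot ga=z\cdot ha$ for all $a\in M_2$. So at almost every point of $X$, the condition $z(g,h)=1$ is an equivalence relation on $G$. Also $s\,z(g,h)=z(sg,sh)$ for $s\in G$.

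Take independent copies, indexed by $\NN\times\mathbb Z$, of the C$^*$-algebra generated by all translates of $M_2$. For $n\in\NN$ put $K=2\cdot4^n$ and define projections
\[
q_{i,k}=e_i^{(k,0)}\prod_{l=1}^n e_1^{(k,l)}e_2^{(k,-l)}\qquad(i=0,1,2,\ k\in\NN).
\]
We suppress the dependence on $n$. By \eqref{indep},
\begin{equation}\label{moments}
E(gq_{i,k})=K^{-1},\qquad
E(gq_{i,k}\cdot hq_{j,k'})=
\begin{cases}K^{-2},&k\ne k',\\ K^{-1}\kappa_{ij}(g,h),&k=k',\end{cases}
\end{equation}
where $\kappa_{ij}(g,h)=2E(ge_i\cdot he_j)\,c(g,h)^n$. This function takes values in $[0,1]$. It equals $\gamma_{ij}$ where $z(g,h)=1$, and elsewhere it tends to $0$ pointwise as $n\to\infty$. In particular, $E((gq_{i,k}-hq_{i,k})^2)$ vanishes where $z(g,h)=1$, so
\begin{equation}\label{equal}
z(g,h)\cdot gq_{i,k}=z(g,h)\cdot hq_{i,k}.
\end{equation}

\medskip\noindent\emph{Step 2: the projections.}
Let $\lambda=1/200$. For $\mu\in\mathcal W$ put $\hat\mu(g)=\sum_hz(g,h)\mu(h)$, the mass of the equivalence class of $g$. Define
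\begin{equation}\label{def-p}
p_i(\mu)=\bigvee_{g\in\supp\mu}\ \bigvee_{k\in\NN}\ \mathbf 1_{\{k\le\lambda K\hat\mu(g)\}}\cdot gq_{i,k}\qquad(i=0,1,2).
\end{equation}
Since $\widehat{s\mu}(sg)=s(\hat\mu(g))$, we have $s\,p_i(\mu)=p_i(s\mu)$ for all $s\in G$.

Now fix $\mu\in\mathcal W$ and a finite set $S\subset G$, and write $p_i=p_i(\mu)$. Let $F\subset G$ be a finite set containing the supports of $\mu$ and of $s\mu$ for $s\in S$. Partition $X$ into finitely many measurable pieces on each of which the equivalence relation restricted to $F$ is constant. The pieces do not depend on $n$.

In Steps 3 and 4 we compute values of $E$ on one piece at a time. That is, we multiply everything by the corresponding projection of $Z$, which we omit from the notation. On a given piece, $C$ and $D$ range over the classes in $F$. By \eqref{equal}, $gq_{i,k}$ has a common value $q^C_{i,k}$ for $g\in C$. With $\mu(C)=\sum_{g\in C}\mu(g)$, formula \eqref{def-p} becomes
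\begin{equation}\label{local}
p_i=\bigvee_{C,k}\mathbf 1_{\{k\le t_C\}}\,q^C_{i,k},\qquad\text{where }t_C=\lfloor\lambda K\mu(C)\rfloor\in Z.
\end{equation}

\medskip\noindent\emph{Step 3: almost invariance.}
For $s\in S$, the projection $p'=sp_i=p_i(s\mu)$ is given by \eqref{local} with $t'_C=\lfloor\lambda K(s\mu)(C)\rfloor$ in place of $t_C$. Let $p''$ be given by \eqref{local} with $\min(t_C,t'_C)$. Then $p''\le p_i$ and $p''\le p'$, so $E(p_ip')\ge E(p'')$. Subadditivity of $E$ on suprema gives
\[
E((p_i-p')^2)\le E(p_i-p'')+E(p'-p'')\le\sum_C\frac{|t_C-t'_C|}K\le\lambda\sum_g|\mu(g)-(s\mu)(g)|+\frac{|F|}K .
\]
This holds on every piece, so
\begin{equation}\label{inv}
\tau((sp_i-p_i)^2)\le\lambda\|s\mu-\mu\|_1+|F|/K\qquad(s\in S).
\end{equation}

\medskip\noindent\emph{Step 4: second moments.}
Define $y_i\in N$ by replacing the supremum in \eqref{local} with a sum, on each piece. Let $n\to\infty$, keeping $\mu$ and $F$ fixed. Then $t_C/K\to\lambda\mu(C)$, so $E(y_i)=\sum_Ct_C/K\to\lambda$. Separating the terms with $k\ne k'$ from those with $k=k'$, we get from \eqref{moments} that
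\[
E(y_iy_j)=\sum_{C,D}\Big(\frac{t_Ct_D-\min(t_C,t_D)}{K^2}+\frac{\min(t_C,t_D)}K\,\kappa_{ij}(g_C,g_D)\Big)\longrightarrow\lambda^2+\lambda\gamma_{ij},
\]
where $g_C\in C$ are representatives. Both limits hold boundedly and almost everywhere on $X$. By dominated convergence, $\sigma(y_i)\to\lambda$ and $\sigma(y_iy_j)\to\lambda^2+\lambda\gamma_{ij}$. Therefore
\[
\sigma\big((y_1-y_0)(y_2-y_0)\big)\to-\frac\lambda4=-\frac1{800},\qquad
\|y_i-y_0\|_\sigma\to\sqrt{\lambda/2}=\frac1{20}\quad(i=1,2).
\]
Next, $p_iy_i=y_i$ and $\sigma(p_i)\le\sigma(y_i)$, so
\[
\|y_i-p_i\|_\sigma^2=\sigma(y_i^2)-2\sigma(y_i)+\sigma(p_i)\le\sigma(y_i^2)-\sigma(y_i)\longrightarrow\lambda^2 .
\]
Thus $\limsup_n\|(p_i-p_0)-(y_i-y_0)\|_\sigma\le2\lambda=1/100$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{violate}
\limsup_{n\to\infty}\sigma\big((p_1-p_0)(p_2-p_0)\big)\le-\frac1{800}+2\cdot\frac1{20}\cdot\frac1{100}+\frac1{100^2}<-10^{-4}.
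\end{equation}
This bound does not depend on $\mu$ or $S$.

\medskip\noindent\emph{Step 5: conclusion.}
Let $S_m$ be finite sets increasing to $G$. For each $m$, use Lemma~\ref{weights} to choose $\mu$ with $\|s\mu-\mu\|_1<1/m$ for $s\in S_m$, and then choose $n$ large. By \eqref{inv} and \eqref{violate} we obtain projections $p_{i,m}\in N$ such that
\[
\tau((sp_{i,m}-p_{i,m})^2)<1/m\quad(s\in S_m),\qquad
\sigma\big((p_{1,m}-p_{0,m})(p_{2,m}-p_{0,m})\big)<-10^{-4}.
\]
Apply Lemma~\ref{reindex} to the invariant unital C$^*$-algebra generated by these three sequences, with $B=\{1,r\}$. The projections $\bar p_i=\theta((p_{i,m})_m)$ commute with $r$. They satisfy $\tau((s\bar p_i-\bar p_i)^2)=0$ for all $s\in G$, so they lie in $N^G$. By the definition of $\sigma$,
\[
\tau\big((\bar p_1-\bar p_0)(\bar p_2-\bar p_0)\,r\big)\le-10^{-4}\,\tau(r)<0 .
\]
By \eqref{bell}, the three projections $\bar p_ir\in rN^Gr$ do not all commute.
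\end{proof}

\section{Splitting off the trivial action}

The next proposition does not use amenability. Together with Proposition~\ref{fixed}, it proves Theorem~\ref{main}.

\begin{prop}\label{split}
If $N^G$ is of type II$_1$, then $\alpha$ is cocycle conjugate to $\beta=\alpha\otimes\id_\R$.
\end{prop}

\begin{proof}
Put $L=M\vt\R$ and $V=\{\psi\otimes\tr:\psi\in M_*\}\subset L_*$. Write $\R$ as the weak closure of an increasing union of matrix algebras $M_d$, for $d=2,4,8,\dots$.

\medskip\noindent\emph{Claim.}
For every finite $Y\subset L_*$ and $\varepsilon>0$ there are unitaries $w_n\in L$ such that, as $n\to\omega$:
\begin{itemize}
\item[(a)] $\|[w_n,\rho]\|\to0$ for all $\rho\in V$;
\item[(b)] $w_n\beta_g(w_n^*)\to1$ $*$-strongly for all $g\in G$;
\item[(c)] $\lim\dist(w_n^*\chi w_n,V)<\varepsilon$ for all $\chi\in Y$.
\end{itemize}

The functionals $(1\otimes b)\rho$, with $b\in\bigcup_dM_d$ and $\rho\in V$, span a dense subspace of $L_*$. Choose $d$ so that each $\chi\in Y$ is at distance less than $\varepsilon$ from a finite sum of such functionals with $b\in M_d$. As $N^G$ is of type II$_1$, there is a unital embedding $\pi\colon M_d\to N^G$. If $f_{ij}$ are the matrix units of $M_d$, then the flip
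\[
w=\sum_{i,j}\pi(f_{ij})\otimes f_{ji}\in N^G\otimes M_d
\]
is a unitary with $w^*(1\otimes b)w=\pi(b)\otimes1$ for $b\in M_d$. By lifting a self-adjoint logarithm, lift $w$ to a unitary $(w_n)\in\mathcal C\otimes M_d\subset\ell^\infty(\NN,L)$.

Property (a) holds for every element of $\mathcal C\otimes M_d$, because $[x\otimes b,\psi\otimes\tr]=[x,\psi]\otimes b\tr$. Property (b) holds because $w$ is invariant and elements of $\mathcal I\otimes M_d$ tend $*$-strongly to $0$. For (c), let $b\in M_d$ and $\rho\in V$, and let $(b_n)$ represent $\pi(b)$. The bounded sequence $a_n=w_n^*(1\otimes b)w_n-b_n\otimes1$ tends $*$-strongly to $0$, so $\|a_n\rho\|\to0$. Hence
\[
\big\|w_n^*\big((1\otimes b)\rho\big)w_n-(b_n\otimes1)\rho\big\|\le\|b\|\,\|[w_n,\rho]\|+\|a_n\rho\|\longrightarrow0 .
\]
Since $(b_n\otimes1)\rho\in V$, this gives (c) and proves the claim.

\medskip
Fix dense sequences $(\rho_m)$ in $V$ and $(\chi_m)$ in $L_*$, and finite sets $S_m$ increasing to $G$. Define $\|\cdot\|^\sharp$ on $L$ using $\varphi\otimes\tr$. Starting from $u_0=1$ and $V_0=\emptyset$, we choose unitaries $u_m\in L$ and finite sets $V_m\subset V$ containing $V_{m-1}\cup\{\rho_m\}$ such that, with $v_{g,m}=u_m\beta_g(u_m^*)$:
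\begin{itemize}
\item[(i)] $\|u_m\rho u_m^*-u_{m-1}\rho u_{m-1}^*\|<2^{-m}$ for $\rho\in V_{m-1}$;
\item[(ii)] $\|v_{g,m}-v_{g,m-1}\|^\sharp<2^{-m}$ for $g\in S_m$;
\item[(iii)] $\dist(\chi_j,u_mV_mu_m^*)<2^{-m}$ for $j\le m$.
\end{itemize}
To do so, apply the claim to $Y=\{u_{m-1}^*\chi_ju_{m-1}:j\le m\}$ and $\varepsilon=2^{-m}$, and put $u_m=u_{m-1}w_n$ for a suitable $n$. Then (a) gives (i) and (b) gives (ii), while (c) gives (iii) once $V_m$ is chosen large enough.

By (ii), $v_{g,m}$ converges $*$-strongly to a unitary $v_g$. The identity $v_{gh}=v_g\beta_g(v_h)$ holds at each stage, and so in the limit. By (i), the norm limit
\[
T\psi=\lim_m u_m(\psi\otimes\tr)u_m^*
\]
exists for a dense set of $\psi\in M_*$, hence for all of them. It defines a linear isometry $T\colon M_*\to L_*$. By (i) and (iii), $\dist(\chi_j,TM_*)\le2^{1-m}$ for all $m\ge j$. So the closed range of $T$ is all of $L_*$.

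The adjoint $\Theta=T^*\colon L\to M$ is therefore a bijective isometry. It is the pointwise weak$^*$ limit of the maps $\Theta_m(y)=(\id\otimes\tr)(u_m^*yu_m)$, so it is unital and completely positive. Its inverse is a unital isometry, hence positive. So $\Theta$ preserves the extreme points of the positive unit ball, which are the projections. Thus $\Theta(p^2)=\Theta(p)^2$ for every projection $p$, which means that $p$ lies in the multiplicative domain of $\Theta$ \cite{Ch}. Projections span a norm-dense subspace of $L$, so $\Theta$ is a $*$-isomorphism.

Finally, for $y\in L$ and $g\in G$,
\[
\alpha_g(\Theta_m(y))=(\id\otimes\tr)\big(\beta_g(u_m^*yu_m)\big)=\Theta_m\big(v_{g,m}\beta_g(y)v_{g,m}^*\big).
\]
We may pass to the weak$^*$ limit, because $\psi\circ\Theta_m\to\psi\circ\Theta$ in norm for each $\psi\in M_*$ and $v_{g,m}\to v_g$ $*$-strongly. This gives $\alpha_g\circ\Theta=\Theta\circ\Ad(v_g)\circ\beta_g$. So $\Phi=\Theta^{-1}$ and $(v_g)$ form the required cocycle conjugacy.
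\end{proof}

\section{Co-amenable subgroups}

The same proof gives a relative version, of which Theorem~\ref{main} is the case $H=\{1\}$. The subgroup $H$ need not be normal.

\begin{cor}\label{coam}
Let $H\le G$, and suppose there is a $G$-equivariant conditional expectation $\ell^\infty(G/H,M)\to M$. This holds, for instance, if $G/H$ has a $G$-invariant mean. If $\alpha|_H$ is cocycle conjugate to $\alpha|_H\otimes\id_\R$, then $\alpha$ is cocycle conjugate to $\alpha\otimes\id_\R$.
\end{cor}

\begin{proof}
Inner automorphisms act trivially on the algebras $M_\omega$ and $(M\vt\R)_\omega$, so the given cocycle conjugacy identifies them $H$-equivariantly. The copy of $M_2$ in Step 1 of Proposition~\ref{fixed} then lies in $N^H$. Consequently $ge_i$, $gq_{i,k}$ and $z(g,h)$ depend only on the cosets $gH$ and $hH$. Define $\mathcal W$ using functions on $G/H$. The proofs of Lemma~\ref{weights} and Proposition~\ref{fixed} now apply word for word, with $g,h$ ranging over $G/H$, with $F\subset G/H$, and with $s$ still ranging over $G$. Proposition~\ref{split} finishes the proof.
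\end{proof}

\end{document}
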